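\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\tbG}{{\tilde\bG}}
\newcommand{\tbH}{{\tilde\bH}}
\newcommand{\tbL}{{\tilde\bL}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Br}{{\operatorname{Br}}}
\newcommand{\sR}{{{}^*\!R}}
\newcommand{\RLG}{{R_\bL^\bG}}
\newcommand{\RMG}{{R_\bM^\bG}}
\newcommand{\RTG}{{R_\bT^\bG}}
\newcommand{\sRLG}{{\sR_\bL^\bG}}
\newcommand{\Zc}{{Z^\circ}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
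\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Brauer induction and $\ell$-blocks]{Brauer induction and $\ell$-blocks\\ of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kessar and Malle which parametrises
the $\ell$-blocks of finite groups of Lie type by $e$-Jordan-cuspidal pairs.
The main tool is a Sylow theorem for blocks of $e$-split Levi subgroups, valid
for all connected reductive groups and all non-defining primes. No earlier
classification of non-unipotent blocks is used.
\end{abstract}

\maketitle

\section{Introduction}

The $\ell$-blocks of a finite reductive group in non-defining characteristic
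are governed by Lusztig induction from $e$-split Levi subgroups. After the work
of Fong and Srinivasan on classical groups this was established in stages: for
unipotent blocks in \cite{BMM,CE94,En00}, for arbitrary blocks at most good
primes in \cite{CE99}, and for quasi-isolated blocks of exceptional groups at
bad primes in \cite{KM13}. Kessar and Malle \cite[Thm.~A]{KM15} combined these
results with the reduction of Bonnaf\'e--Rouquier \cite{BR03}, and settled the
cases left over, to reach the following statement (the terminology is recalled
in Section~\ref{sec:ind}). Our aim is to prove it more directly.

\begin{thmA}[Kessar--Malle]
 Let $\bH$ be simple and simply connected, with a Frobenius endomorphism $F$
 defining an $\FF_q$-structure, and let $\bG\le\bH$ be an $F$-stable Levi
 subgroup. Fix a prime $\ell\nmid q$ and put $e=e_\ell(q)$. Let $\cC$ be the
 set of $\bG^F$-classes of $e$-Jordan-cuspidal pairs $(\bL,\la)$ of $\bG$ with
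 $\la\in\cE(\bL^F,\ell')$, and $\cC_0\subseteq\cC$ the set of classes of
 $e$-Jordan quasi-central cuspidal pairs.
 \begin{enumerate}[\rm(a)]
  \item For $(\bL,\la)$ in $\cC$, the constituents of $\RLG(\la)$ all belong
   to one $\ell$-block $\Xi(\bL,\la)$ of $\bG^F$.
  \item Every $\ell$-block of $\bG^F$ lies in $\Xi(\cC)$.
  \item Every $\ell$-block of $\bG^F$ lies in $\Xi(\cC_0)$.
  \item If $\ell$ is odd, then $\Xi$ maps $\cC_0$ bijectively onto the set of
   $\ell$-blocks.
  \item If $\ell$ is odd and good for $\bG$, and $\ell\ne3$ in case $\bG^F$ has
   a factor $\tw3D_4(q)$, then $\Xi$ maps $\cC$ bijectively onto the set of
   $\ell$-blocks.
 \end{enumerate}
\end{thmA}

We deal with blocks of Levi subgroups first, and with their characters only
afterwards. Brauer induction $c\mapsto c^\bG$ turns out to be defined for every
block $c$ of every $e$-split Levi subgroup. Call a block \emph{cuspidal} if it
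is not induced from a proper $e$-split Levi subgroup, and write $\delta(c)$ for
the order of the defect groups of $c$.

\begin{thmB}
 Let $\bG$ be any connected reductive group with a Frobenius endomorphism $F$
 defining an $\FF_q$-structure, $\ell\nmid q$ any prime, $e=e_\ell(q)$, and $b$
 an $\ell$-block of $\bG^F$. The pairs $(\bL,c)$, with $\bL$ an $e$-split Levi
 subgroup and $c$ a cuspidal block of $\bL^F$ such that $c^\bG=b$, form one
 $\bG^F$-conjugacy class. Moreover $N_{\bG^F}(\bL,c)$ contains a defect group
 of $b$, and
 $$\delta(b)=\delta(c)\,|N_{\bG^F}(\bL,c):\bL^F|_\ell.$$
\end{thmB}

The proof of Theorem~B has no case distinctions. The statement is insensitive
to isogenies whose kernel is an $\ell$-group. After such an isogeny the centre
of a defect group is no longer central in $\bG$, and we can use induction in
its centraliser. This replaces the study of maximal abelian normal subgroups of
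defect groups in \cite{CE99,KM15}, together with the separate treatment of
extra-special groups of order~$27$.

To deduce Theorem~A we use four known facts on unipotent characters, listed in
Section~\ref{subsec:unip}, and the Mackey formula. We do not use the
parametrisation in \cite{CE99}, the tables in \cite{KM13}, the Morita
equivalences of \cite{BR03}, or any result of \cite{KM15}. The case
distinctions that remain are two lemmas on root systems and a norm computation
for two Lusztig series in type $E_8$. The description of all $\ell'$-characters
in a block, also given in \cite{KM15}, is not needed and is not treated here.

Several ideas come from earlier work. Proposition~\ref{prop:weak} is a variant
of Cabanes' criterion (see \cite[Prop.~3]{En00}, \cite[Prop.~2.12]{KM13}).
Under restrictions on $\ell$, induction of blocks from $e$-split Levi subgroups
was introduced in \cite[Thm.~2.5]{CE99}, and the resulting poset was studied by
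Rossi \cite{Ro23}. The closest predecessors of Theorem~B are the descriptions
of defect groups in \cite[\S4]{CE99} and \cite[Thm.~1.2]{KM13}, and of Sylow
subgroups in \cite{EM18}. The Levi subgroup in Proposition~\ref{prop:alone} is
modelled on one in \cite[\S4]{CE99}, and comparing norms with uniform
projections is a method of \cite{BMM}.

Section~\ref{sec:ind} sets up Brauer induction and relates it to Lusztig
induction. Theorem~B is proved in Section~\ref{sec:sylow}. In
Section~\ref{sec:cusp} we determine the $\ell'$-characters of cuspidal blocks,
and in Section~\ref{sec:main} we prove Theorem~A.

\section{Brauer induction from $e$-split Levi subgroups}   \label{sec:ind}

\subsection{Notation and background}
Throughout, $\bG$ is connected reductive with a Frobenius endomorphism $F$
defining an $\FF_q$-structure, and $\bG^*$ is a dual group. Tori and Levi
subgroups are $F$-stable. Blocks are taken for a prime $\ell\nmid q$, and
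$e=e_\ell(q)$ is the order of $q$ modulo $\ell$, or modulo~$4$ if $\ell=2$. We
write $\bT_e$ for the Sylow $e$-torus of a torus $\bT$, and
$Z_e(\bG):=\Zc(\bG)_e$. The $e$-split Levi subgroups are the centralisers of
$e$-tori. Standard Deligne--Lusztig theory is used as in \cite{CE04,DM20}.

The Mackey formula holds, by \cite{BM11} for $q>2$ and by \cite{Co26} in
general, so $\RLG$ does not depend on a parabolic subgroup. Apart from the
classical case involving a torus we need this only for Theorem~A(a), and
\cite{Co26} only when $q=2$ and $\ell=3$.

The elements of $\cE(\bG^F,\ell')$, the union of the series $\cE(\bG^F,s)$ for
$\ell'$-elements $s$, are called \emph{$\ell'$-characters}, and their linear
combinations \emph{$\ell'$-functions}. These are invariant under translation by
central $\ell$-elements, and are preserved by Lusztig induction and
restriction. Each block contains an $\ell'$-character, and is contained in
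$\cE_\ell(\bG^F,s)=\bigcup_t\cE(\bG^F,st)$ for some $\ell'$-element $s$, where
$t$ runs over the $\ell$-elements of $C_{\bG^*}(s)^F$ \cite[Thm.~9.12]{CE04}.
We write $b.f$ for the component of a class function $f$ in a block $b$.

If $Z(\bG)$ is connected, then $\bC=C_{\bG^*}(s)$ is connected. Jordan
decomposition $\chi\mapsto\chi_s$ is then a bijection from $\cE(\bG^F,s)$ to
the unipotent characters of $\bC^F$. It sends $\RTG(\hat s)$ to
$\pm R_{\bT^*}^\bC(1)$, with a sign independent of $\bT$, and
$\chi(1)_\ell=|\bG^{*F}:\bC^F|_\ell\,\chi_s(1)_\ell$. In general one uses a
regular embedding $\bG\le\tbG$, and attaches to $\chi$ the Jordan correspondent
of a character $\tilde\chi$ of $\tbG^F$ above it, viewed as a unipotent
character $\chi_s$ of $C_{\bG^*}^\circ(s)^F$. The restriction of $\tilde\chi$
is multiplicity free, and its number of constituents divides
$|C_{\bG^*}(s):C_{\bG^*}^\circ(s)|$. This index divides $|Z(\bG):\Zc(\bG)|$,
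and is prime to $\ell$ if $s$ is an $\ell'$-element.

A character $\chi\in\cE(\bG^F,s)$ is \emph{$e$-Jordan-cuspidal} if
$Z_e(C_{\bG^*}^\circ(s))=Z_e(\bG^*)$ and $\chi_s$ is $e$-cuspidal. By
\cite[Prop.~1.10]{CE99} this is equivalent to
$$\sR_\bT^\bG(\chi)=0\quad\text{for all maximal tori $\bT$ with }
  \bT_e\not\le Z(\bG).\leqno{\rm(U)}$$
For unipotent $\chi$ it is equivalent to $e$-cuspidality
\cite[Cor.~3.13]{BMM}. An $\ell'$-character is of \emph{quasi-central defect}
if the characters of $[\bG,\bG]^F$ below it have central defect groups. Such a
character is the only $\ell'$-character in its block \cite[Prop.~2.5(f)]{KM13}.
An $\ell'$-character $\chi$ with $\chi(1)_\ell=|[\bG,\bG]^F|_\ell$ is of
quasi-central defect, as it lies above characters of defect zero. An
$e$-Jordan-cuspidal $\ell'$-character $\chi$ is \emph{$e$-Jordan quasi-central
cuspidal} if $\chi_s$ is of quasi-central defect. Both cuspidality terms are
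applied to pairs $(\bL,\la)$ with $\bL$ $e$-split.

For an abelian $\ell$-subgroup $Z\le\bG^F$ put $\bG_Z:=C_\bG^\circ(Z)$. This
group is reductive and $C_\bG(Z)/\bG_Z$ is an $\ell$-group. Indeed, by induction
it suffices to consider the fixed points of one automorphism $\sigma$ of
$\ell$-power order $n$. They form a reductive group whose unipotent elements
lie in the identity component \cite[\S\S8--9]{St68}. A semisimple fixed point
$g$ lies in a $\sigma$-stable maximal torus of its connected centraliser
\cite[7.5]{St68}, so $g^n$ lies in the image of that torus under
$t\mapsto t\sigma(t)\cdots\sigma^{n-1}(t)$, a connected group of fixed points.

For an $\ell$-element $x$ write $\bG_x=\bG_{\langle x\rangle}$. For a class
function $f$, let $d^xf$ be the function on $\bG_x^F$ with value $f(xy)$ at
$\ell$-regular $y$, and $0$ elsewhere. By \cite[Thm.~21.4]{CE04},
\begin{equation}   \label{eq:dx}
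 d^x\circ\sRLG=\sR_{\bL_x}^{\bG_x}\circ d^x\qquad\text{for }x\in\bL^F.
\end{equation}
So the orthogonal projection $d^1$ commutes with Lusztig restriction and
induction, as well as with the projections onto blocks. In particular, for an
$\ell'$-function $f$ and a character $\theta$ of $\bT^F$ of $\ell'$-order,
\begin{equation}   \label{eq:torus}
 \langle d^1f,\RTG(\theta)\rangle=|\bT^F|_\ell^{-1}\langle f,\RTG(\theta)\rangle.
\end{equation}
Hence \emph{an $\ell'$-function killed by $d^1$ is orthogonal to all uniform
functions}. The next fact goes back to Brou\'e \cite{Br90}.

\begin{lem}   \label{lem:levi}
 Let $s$ be an $\ell'$-element and $\bM^*\le\bG^*$ a Levi subgroup containing
 $C_{\bG^*}^\circ(s)\,C_{\bG^*}(s)^F$. Then $\pm\RMG$ is a bijection
 $\cE(\bM^F,s)\to\cE(\bG^F,s)$ that preserves the partitions into blocks.
\end{lem}

\begin{proof}
By \cite[Thm.~8.27]{CE04}, applied to all $st$, it is a bijection
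$\cE_\ell(\bM^F,s)\to\cE_\ell(\bG^F,s)$. It commutes with $d^1$, and blocks are
the connected components of the relation $\langle d^1\chi,\chi'\rangle\ne0$
\cite[Thm.~3.19]{Na98}.
\end{proof}

\subsection{Admissible subgroups}
We view blocks as idempotents over an algebraically closed field of
characteristic $\ell$. They are supported on $\ell$-regular elements. Let $u$ be
an $X$-stable block of a normal subgroup $Y$ of a finite group $X$. The
$\ell$-subgroups $P\le X$ that are maximal subject to $\Br_P(u)\ne0$ are the
\emph{defect groups of $u$ in $X$}. They are conjugate, and by Fong's theorem
\cite[Ch.~5, Thm.~5.16]{NT}
\begin{equation}   \label{eq:fong}
 |P|=\delta(u)\,|X:Y|_\ell.
\end{equation}
We also use that if $\Br_P$ does not kill a $P$-stable sum of blocks, then it
does not kill some $P$-stable summand.

Let $\bK\le\bG$ be $F$-stable, connected and reductive, and write $b|_\bK$ for
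the part of $b$ supported on $\bK^F$. Call $\bK$ \emph{admissible} if each
$b|_\bK$ is a sum of blocks of $\bK^F$, and each block $c$ of $\bK^F$ occurs for
exactly one $b$. We then write $b=c^\bG$. Admissibility and induction of blocks
are clearly transitive. If an $\ell$-group $P$ normalises $\bG$, $\bK$ and $c$,
then $c\cdot c^\bG|_\bK=c$ gives
\begin{equation}   \label{eq:br}
 \Br_P(c)\ne0\ \Longrightarrow\ \Br_P(c^\bG)\ne0.
\end{equation}
The groups $\bG_Z$ are admissible. Indeed $b|_{\bG_Z}=\Br_Z(b)$, and the blocks
of $C_{\bG^F}(Z)$ are the orbit sums of blocks of $\bG_Z^F$. By Brauer's second
main theorem, if $f=b.f$ then $d^xf$ only has components in blocks $\beta$ with
$\beta^\bG=b$.

\begin{lem}   \label{lem:isog}
 Let $K\le Z(\bG)$ be a finite $F$-stable $\ell$-group and
 $\pi:\bG\to\bar\bG=\bG/K$.
 \begin{enumerate}[\rm(a)]
  \item $\pi$ is a bijection between the $\ell$-regular elements of $\bG^F$
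   and $\bar\bG^F$, and $\bar\bG^F=\pi(\bG^F)\bar\bT^F$ for any maximal torus
   $\bT$.
  \item $\chi\mapsto\chi\circ\pi$ is a bijection
   $\cE(\bar\bG^F,\ell')\to\cE(\bG^F,\ell')$ commuting with Lusztig induction.
  \item $b\mapsto\pi(b)$ is a bijection between blocks, compatible
   with~{\rm(b)}, and $\delta(\pi(b))=\delta(b)$.
 \end{enumerate}
\end{lem}

\begin{proof}
By the Lang--Steinberg theorem, $\pi(\bG^F)\cong\bG^F/K^F$ is normal in
$\bar\bG^F$, with abelian quotient of order $|K^F|$ covered by $\bar\bT^F$. This
gives~(a). Lusztig induction commutes with $\pi$ \cite[\S11.3]{DM20}, and $\pi$
matches the characters of $\ell'$-order of $\bT^F$ and $\bar\bT^F$. If $\eta\ne1$
is a character of $\bar\bG^F/\pi(\bG^F)$ and $\chi$ is an $\ell'$-character,
then $\eta\chi$ is not an $\ell'$-character. So the $\chi\circ\pi$ are
irreducible and distinct, and (b) follows. Hence every block of $\pi(\bG^F)$ is
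$\bar\bG^F$-stable, and so is a block of $\bar\bG^F$. Now (c) follows
from~\eqref{eq:fong}.
\end{proof}

Call $\bG$ \emph{$\ell$-adjoint} if $Z([\bG,\bG])$ is an $\ell'$-group. The
quotient of any $\bG$ by $K=Z([\bG,\bG])_\ell$ is $\ell$-adjoint. By~(a), $\pi$
is injective on elements of the group algebra with $\ell$-regular support, and
commutes with truncating them to Levi subgroups. So Lemma~\ref{lem:isog},
applied to $\bG$ and its Levi subgroups, reduces both Theorem~B and the next
proposition to $\ell$-adjoint groups of the same dimension. The gain is the
following. If $\bL$ is a proper $e$-split Levi subgroup, then
$Z_e(\bL)\cap[\bG,\bG]$ contains a non-trivial $e$-torus, hence an $F$-fixed
element of order $\ell$; and if $\bG$ is $\ell$-adjoint, no such element is
central.

\subsection{Comparison with Lusztig induction}

\begin{prop}   \label{prop:weak}
 Every $e$-split Levi subgroup $\bL$ is admissible. If $f$ is an
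 $\ell'$-function in a block $c$ of $\bL^F$, then $d^1\RLG(f)$ lies in $c^\bG$.
\end{prop}

\begin{proof}
We use induction on $\dim\bG$, and may assume that $\bG$ is $\ell$-adjoint and
$\bL\ne\bG$. Choose an $\ell$-element $z\in Z(\bL)^F$ not central in $\bG$. Then
$\bL$ is $e$-split in $\bG_z<\bG$, hence admissible in $\bG_z$, and so in $\bG$.
Let $b\ne c^\bG$ be a block and $\psi=b.\RLG(f)$. As $\sRLG(\psi)$ is an
$\ell'$-function, it is invariant under translation by $z$. With \eqref{eq:dx}
we get
$$\begin{aligned}
 \langle d^1\psi,d^1\psi\rangle&=\langle d^1\psi,\RLG(f)\rangle
  =\langle d^1\,\sRLG(\psi),f\rangle\\
 &=\langle d^z\,\sRLG(\psi),f\rangle
  =\langle d^z\psi,d^1R_\bL^{\bG_z}(f)\rangle.
\end{aligned}$$
By induction $d^1R_\bL^{\bG_z}(f)$ lies in $c^{\bG_z}$. By Brauer's second main
theorem $d^z\psi$ has no component in that block. So $d^1\psi=0$.
\end{proof}

\begin{cor}   \label{cor:weak}
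 Let $\bL$ be $e$-split and $c$ a block of $\bL^F$.
 \begin{enumerate}[\rm(a)]
  \item For an $\ell'$-character $\la$ in $c$, the component $c^\bG.\RLG(\la)$
   has the same uniform projection as $\RLG(\la)$, and this is non-zero.
  \item For an $\ell'$-character $\chi$ of $\bG^F$ outside $c^\bG$ we have
   $d^1(c.\sRLG(\chi))=0$.
 \end{enumerate}
\end{cor}

\begin{proof}
In (a), the difference is an $\ell'$-function killed by $d^1$. Also
$\RLG(\la)(1)\ne0$, and the regular character is uniform. In (b),
$f=c.\sRLG(\chi)$ satisfies
$\langle d^1f,d^1f\rangle=\langle d^1\RLG(f),\chi\rangle=0$.
\end{proof}

\begin{defn}
A block of $\bG^F$ is \emph{cuspidal} if it is not of the form $c^\bG$ for a
block $c$ of a proper $e$-split Levi subgroup. A \emph{minimal pair} of a block
$b$ is a pair $(\bL,c)$, with $\bL$ $e$-split and $c$ a cuspidal block of
$\bL^F$ such that $c^\bG=b$.
\end{defn}

By transitivity every block has a minimal pair.

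\begin{lem}   \label{lem:cusp}
 A block $b$ is cuspidal if and only if all of its $\ell'$-characters are
 $e$-Jordan-cuspidal.
\end{lem}

\begin{proof}
Suppose an $\ell'$-character $\chi$ in $b$ violates (U) at $\bT$, and put
$\bL=C_\bG(\bT_e)<\bG$. For some block $c$ of $\bL^F$ we have
$\sR_\bT^\bL(c.\sRLG(\chi))\ne0$, so $d^1(c.\sRLG(\chi))\ne0$. By
Corollary~\ref{cor:weak}(b), $b=c^\bG$.

Conversely let $b=c^\bG$ with $\bL<\bG$, and let $\la$ be an $\ell'$-character
in $c$. By Corollary~\ref{cor:weak}(a) there is $(\bT,\theta)$ with
$\langle b.\RLG(\la),\RTG(\theta)\rangle=\langle\RLG(\la),\RTG(\theta)\rangle\ne0$.
By the Mackey formula $\bT$ is conjugate into $\bL$, so $\bT_e\not\le Z(\bG)$.
Thus some constituent of $b.\RLG(\la)$ violates~(U).
\end{proof}

\section{Conjugacy of minimal pairs}   \label{sec:sylow}

\begin{lem}   \label{lem:mink}
 Let $\bL$ be $e$-split. If $g\in N_{\bG^F}(\bL)$ centralises
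 $Z_e(\bL)^F_\ell$, then $g\in\bL$.
\end{lem}

\begin{proof}
The cocharacter group of $\bS=Z_e(\bL)$ is a projective module over
$\ZZ[\zeta_e]$, on which $g$ acts linearly with finite order. As $\ell$ splits
completely in $\ZZ[\zeta_e]$, its completion at a prime above $\ell$ is a
$\ZZ_\ell$-lattice. For a suitable such prime, $\bS^F_\ell$ is the reduction of
this lattice modulo $\Phi_e(q)_\ell$. By the choice of $e$ we have
$\Phi_e(q)_\ell>2$. So $g$ acts trivially by Minkowski's lemma, that is,
$g\in C_\bG(\bS)=\bL$.
\end{proof}

\begin{lem}   \label{lem:descent}
 Let $(\bL,c)$ be a minimal pair, $Z\le\bL^F$ an abelian $\ell$-group, and
 $\gamma$ a block of $\bL_Z^F$ with $\gamma^\bL=c$. Then $(\bL_Z,\gamma)$ is a
 minimal pair in $\bG_Z$, and $Z_e(\bL_Z)=Z_e(\bL)$.
\end{lem}

\begin{proof}
The group $\bL_Z=C_{\bG_Z}(Z_e(\bL))$ is $e$-split in $\bG_Z$. Let $\bS$ be an
$e$-torus of $\bL_Z$ such that $\gamma$ is induced from a block of
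$C_{\bL_Z}(\bS)$. Then $\bM=C_\bL(\bS)$ contains $Z$, and
$\bM_Z=C_{\bL_Z}(\bS)$. By transitivity $c$ is induced from $\bM$. So $\bM=\bL$,
that is, $\bS\le Z_e(\bL)$. This shows that $\gamma$ is cuspidal, and the choice
$\bS=Z_e(\bL_Z)$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We use induction on $\dim\bG$. If $b$ is cuspidal there is nothing to prove, so
assume it is not. We may assume that $\bG$ is $\ell$-adjoint. Let $(\bL,c)$ be a
minimal pair of $b$, let $N=N_{\bG^F}(\bL,c)$, and let $P$ be a defect group of
$c$ in $N$. By \eqref{eq:fong} and \eqref{eq:br}, the assertions on defect
groups amount to saying that $P$ is a defect group of $b$.

The group $A=Z_e(\bL)^F_\ell$ is normal in $N$ and central in $\bL$, so $A\le P$.
The non-trivial normal subgroup $A\cap[\bG,\bG]$ of $P$ meets $Z:=Z(P)$
non-trivially, whence $\bG_Z<\bG$. As $Z$ centralises $A$,
Lemma~\ref{lem:mink} gives $Z\le\bL$. Since
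$\Br_P(c|_{\bL_Z})=\Br_P(c)\ne0$, there is a $P$-stable block $\gamma$ of
$\bL_Z^F$ with $\gamma^\bL=c$ and $\Br_P(\gamma)\ne0$. Put
$\beta=\gamma^{\bG_Z}$. Then $\beta^\bG=b$, and $(\bL_Z,\gamma)$ is a minimal
pair of $\beta$ by Lemma~\ref{lem:descent}. That lemma also shows that
\begin{equation}   \label{eq:recover}
 \bL=C_\bG(Z_e(\bL_Z))\qquad\text{and}\qquad c=\gamma^\bL.
\end{equation}

Let $X=N_{\bG^F}(Z,\beta)$ and $Y=N_X(\bL_Z,\gamma)$. By \eqref{eq:recover} we
have $P\le Y\le N$, so by \eqref{eq:br} $P$ is a defect group of $\gamma$ in
$Y$. The theorem holds for $\bG_Z$. Hence $X=\bG_Z^FY$ by the Frattini argument,
and $\delta(\beta)=\delta(\gamma)\,|Y\cap\bG_Z^F:\bL_Z^F|_\ell$. Therefore
$$\delta(\beta)\,|X:\bG_Z^F|_\ell=\delta(\gamma)\,|Y:\bL_Z^F|_\ell=|P|.$$
As $\Br_P(\beta)\ne0$, it follows that $P$ is a defect group of $\beta$ in $X$.

Let $\hat\beta$ be the block of $C_{\bG^F}(Z)$ covering $\beta$. There are
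$b$-Brauer pairs $(Z,\hat\beta)\le(P,f)$. Suppose $(P,f)$ is not maximal. Then
it is normal in a pair $(R,f')$ with $R>P$. The group $R$ normalises $Z=Z(P)$,
so it fixes $\hat\beta$ and $\Br_R(\hat\beta)\ne0$. Thus $R$ fixes a
$C_{\bG^F}(Z)$-conjugate of $\beta$ not killed by $\Br_R$. So a conjugate of $R$
lies in a defect group of $\beta$ in $X$, contradicting $|R|>|P|$. Hence $(P,f)$
is maximal, and $P$ is a defect group of $b$.

Now let $(\bL',c')$ be a second minimal pair of $b$, with corresponding objects
$P',Z',\gamma',\beta',f'$. Maximal $b$-Brauer pairs are conjugate, so we may
assume $(P',f')=(P,f)$. Then $Z'=Z$ and $\hat\beta'=\hat\beta$. After a further
conjugation in $C_{\bG^F}(Z)$ we have $\beta'=\beta$. By induction
$(\bL_Z,\gamma)$ and $(\bL'_Z,\gamma')$ are conjugate under $\bG_Z^F$. By
\eqref{eq:recover}, so are $(\bL,c)$ and $(\bL',c')$.
\end{proof}

\section{Characters in cuspidal blocks}   \label{sec:cusp}

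\subsection{Unipotent characters}   \label{subsec:unip}
We say that $\bG$ \emph{satisfies $(*)$} if $\ell$ is odd and good for $\bG$,
and $\bG^F$ has no factor of type $\tw3D_4$ in case $\ell=3$. This property
passes to $\bG^*$ and to $F$-stable connected reductive subgroups of maximal
rank. (For $\ell=3$ all components are classical, and a signed permutation of
the coordinates cannot induce triality on a subsystem.) We use the following
results.
\begin{enumerate}[\rm(I)]
 \item If $(\bL,\la)$ is a unipotent $e$-cuspidal pair and $\chi$ is a
  constituent of $\RLG(\la)$, then $\sRLG(\chi)$ is a multiple of the sum of
  the $N_{\bG^F}(\bL)$-conjugates of $\la$ \cite[Prop.~3.15]{BMM}.
 \item Every unipotent block contains the constituents of $\RLG(\la)$ for some
  unipotent $e$-cuspidal pair $(\bL,\la)$ with $\la$ of central defect
  \cite[Thms.~A, A.bis]{En00}.
 \item If $\bG$ satisfies $(*)$, then its $e$-cuspidal unipotent characters are
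  of quasi-central defect \cite[Prop.~4.3]{CE94}.
 \item The partition of the unipotent characters into blocks is the same for
  $\bG$ and its adjoint group. If all components have type $A$, there is only
  one unipotent $2$-block \cite[Thms.~12, 13]{CE93}.
\end{enumerate}

The next lemma is close to an observation in \cite[\S2.4]{KM25}.

\begin{lem}   \label{lem:unip}
 For an $e$-cuspidal unipotent character $\chi$ of $\bG^F$ the following are
 equivalent: {\rm(i)} $\chi$ is of quasi-central defect; {\rm(ii)} its block is
 cuspidal; {\rm(iii)} $\chi(1)_\ell=|[\bG,\bG]^F|_\ell$.
\end{lem}

\begin{proof}
We have seen that (iii) implies (i). If (i) holds, then $\chi$ is the only
$\ell'$-character in its block, so (ii) holds by Lemma~\ref{lem:cusp}. Assume
(ii). By (IV) and Lemma~\ref{lem:cusp} we may take $\bG$ adjoint. The pair given
by (II) must have $\bL=\bG$, so the block has defect zero. This is~(iii).
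\end{proof}

By (iii), being $e$-Jordan quasi-central cuspidal is unaffected by passing to a
regular embedding.

\subsection{Existence of quasi-central characters}
Let $\bH$ be as in Theorem~A. Fix a regular embedding $\bH\le\tbH$, with
$\tbH=\bH$ if $Z(\bH)=1$. For a Levi subgroup $\bG\le\bH$ put $\tbG=\bG Z(\tbH)$.

\begin{lem}   \label{lem:cent}
 Let $\bG$ be a Levi subgroup of $\tbH$ and $s\in\bG^{*F}$ a semisimple
 $\ell'$-element. If $\bC=C_{\bG^*}(s)$ is not a Levi subgroup, then one of the
 following holds:
 \begin{enumerate}[\rm(1)]
  \item $\ell=2$ and all components of $\bC$ have type $A$;
  \item $\bC$ satisfies $(*)$;
  \item $\bG=\bH$ has type $E_8$, and either $\ell=2$ and $\bC$ has type
   $E_6A_2$, or $\ell=3$ and $\bC$ has type $E_7A_1$.
 \end{enumerate}
\end{lem}

\begin{proof}
The Levi subgroup $C_{\bG^*}(\Zc(\bC))$ has at most one component not of
type~$A$, and $s$ is central in the components of type $A$. In the remaining one,
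the diagram of $\bC$ arises from the extended Dynkin diagram by deleting a node.
Its mark $n>1$ is the order of $s$ modulo the centre \cite[\S\S4--5]{Bo05}, so
is prime to $\ell$. Odd marks $n>1$ give $A_2$, $2A_2$, $3A_2$, $A_5A_2$, $A_8$,
$2A_4$ and $E_6A_2$. An exceptional component arises only in $E_8$, from
$E_6A_2$ with $n=3$ or from $E_7A_1$ with $n=2$. A component $D_4$ arises only
inside a classical group on which $F$ does not induce triality.
\end{proof}

\begin{prop}   \label{prop:exist}
 Let $\bG$ be a Levi subgroup of $\bH$. Every cuspidal block of $\bG^F$ contains
 an $e$-Jordan quasi-central cuspidal character.
\end{prop}

\begin{proof}
A block of $\tbG^F$ covering a cuspidal block is cuspidal by
Lemma~\ref{lem:cusp}. So we may assume instead that $\bG$ is a Levi subgroup of
$\tbH$. Let $\la\in\cE(\bG^F,s)$ be an $\ell'$-character in a cuspidal block
$b$, and $\bC=C_{\bG^*}(s)$. We show that $\la_s$ is of quasi-central defect.

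Suppose $\bC$ is a Levi subgroup, dual to $\bM$. Then $\la=\pm\RMG(\hat s\mu)$
with $\mu$ unipotent of degree $\la_s(1)$. For every unipotent $\mu'$ in the
block of $\mu$, the character $\pm\RMG(\hat s\mu')$ lies in $b$ by
Lemma~\ref{lem:levi}, so satisfies~(U). As
$\langle\RMG(\hat s\mu'),\RTG(\hat s)\rangle=\langle\mu',R_\bT^\bM(1)\rangle$
for $\bT\le\bM$, also $\mu'$ satisfies~(U). So the block of $\mu$ is cuspidal,
and Lemma~\ref{lem:unip} gives $\la_s(1)_\ell=|[\bC,\bC]^F|_\ell$.

Otherwise Lemma~\ref{lem:cent} applies. In case~(2) we are done by (III). Case~(3)
with $\ell=3$ cannot occur, since $A_1$ has no $e$-cuspidal unipotent character
for $e\le2$. There remains $\ell=2$, which we show to be impossible as well.
Write $\bC=\bC_1\bC_2$, with $\bC_2\ne1$ the product of the components of
type~$A$ and $\bC_1$ the product of the others with $\Zc(\bC)$. Correspondingly
$\la_s=\la_1\otimes\la_2$. Choose a maximal torus $\bT_1\le\bC_1$ with
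$m=\langle\la_1,R_{\bT_1}^{\bC_1}(1)\rangle\ne0$. Let $u$ be the uniform function
on $\bG^F$ corresponding under Jordan decomposition to
$R_{\bT_1}^{\bC_1}(1)\otimes1$. Expanding the trivial character of $\bC_2^F$ in
Deligne--Lusztig characters, and using \eqref{eq:torus} in $\bG$ and in $\bC_2$,
we obtain
$$\langle d^1\la,u\rangle=m\,|\bT_1^F|_2^{-1}\,\langle d^1\la_2,1\rangle.$$
By (IV), $\la_2$ lies in the principal block. Hence
$\langle d^1\la_2,1\rangle\ne0$ by a theorem of Brauer
\cite[Cor.~3.25]{Na98}. So $b$ contains a constituent of $u$. Its Jordan
correspondent is trivial on $\bC_2^F$, and thus not $e$-cuspidal because
$e\le2$. This contradicts Lemma~\ref{lem:cusp}.
\end{proof}

\subsection{Uniqueness for odd primes}
Here $\bG$ is again an arbitrary connected reductive group.

\begin{lem}   \label{lem:comp}
 Let $\ell$ be odd, $s\in\bG^{*F}$ a semisimple $\ell'$-element and
 $\bS=\Zc(C_{\bG^*}^\circ(s))$. If $\bS_e\le Z(\bG^*)$, then $C_{\bG^*}(s)^F$
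 centralises the Sylow $e\ell^i$-torus of $\bS$ for every $i\ge0$.
\end{lem}

\begin{proof}
Pass to the adjoint group, and then to a simple factor and the power of $F$
stabilising it, changing $q$ and $e$ accordingly. So $\bG^*$ is simple adjoint
and $\bS_e=1$. Take a maximal torus in an $F$-stable Borel subgroup of
$C_{\bG^*}^\circ(s)$, with base $\Pi$. Its rational cocharacter space is
$V\oplus\QQ\Pi$, where $V$ belongs to $\bS$, and $F$ acts as $q\phi$ with $\phi$
of finite order. An $F$-fixed element of $C_{\bG^*}(s)/C_{\bG^*}^\circ(s)$ is
represented by an $\ell'$-element $a$ of the Weyl group that stabilises $\Pi$
and commutes with $\phi$. It comes from an $F$-fixed element of the fundamental
group, acting on an extended Dynkin diagram which contains $\Pi$
\cite[\S3]{Bo05}.

Suppose $a$ acts non-trivially on an eigenspace of $\phi$ in
$V\otimes\mathbb C$, for an eigenvalue $\zeta$ of order $e\ell^i$. Then $a\ne1$,
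so $\bG^*$ is classical without triality, or of type $E_6$ or $E_7$. Since
$\bS_e=1$, the root of unity $\zeta^{\ell^i}$ of order $e$ is not an eigenvalue
of $\phi$ on $V$. In particular $i\ge1$.

In types $B$, $C$, $D$, the map $\phi$ is a signed permutation of a basis of $V$.
So $\zeta$ is a root of a factor $x^n\pm1$ of its characteristic polynomial. As
$\ell$ is odd, $\zeta^{\ell^i}$ is a root too, a contradiction.

In type $A$ let $\eps=1$ in the linear and $\eps=-1$ in the unitary case. The
space $V\oplus\QQ$ has a basis permuted by $a$ and by $\eps\phi$, where $\phi$
acts on $\QQ$ as $\eps$. As before $\zeta^{\ell^i}$ is an eigenvalue on this
space. So it equals $\eps$ and has multiplicity one, whence $\eps\phi$ is a
single cycle. Therefore $a$ is a power of $\eps\phi$, and acts on the
$\zeta$-eigenspace by a power of $\eps\zeta$. This scalar has both $\ell$-power
and $\ell'$-order, so is $1$, a contradiction.

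In type $E_6$, $a$ has order $3$, so $\ell\ge5$. Its non-trivial eigenspaces have
dimension $2$ over $\QQ(\zeta_3)$, but $\zeta$ has degree at least $4$ over this
field.

In type $E_7$, $a$ is an involution exchanging three pairs of non-adjacent
nodes. The roots in its $(-1)$-eigenspace $V^-$ are three orthogonal pairs
$\pm\beta_1,\pm\beta_2,\pm\beta_3$, and they are permuted by $\phi$. As $\zeta$
is an eigenvalue on $V\cap V^-$, we must have $\ell=3$, and $\phi$ acts on $V^-$
as a signed $3$-cycle. So $v=\beta_1\pm\beta_2\pm\beta_3$, for suitable signs,
is an eigenvector for an eigenvalue of order $e$. Hence $v\notin V$, and
$V^-\cap\QQ\Pi=\QQ v$. But this space is spanned by the $\alpha-a\alpha$ with
$\alpha\in\Pi$. The non-zero ones have squared length $4$, while $v$ has squared
length $6$, so they are not rational multiples of $v$.
\end{proof}

\begin{prop}   \label{prop:alone}
 For odd $\ell$, an $e$-Jordan quasi-central cuspidal character is the only
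 $\ell'$-character in its block.
\end{prop}

\begin{proof}
Let $\la\in\cE(\bG^F,s)$ be such a character and
$\bS=\Zc(C_{\bG^*}^\circ(s))$. Let $\bM^*$ be the centraliser in $\bG^*$ of the
Sylow $e\ell^i$-tori of $\bS$, for all $i\ge0$. These tori contain
$\bS^F_\ell$, and $\Zc(\bM^*)\le\bS$, so $|\Zc(\bM)^F|_\ell=|\bS^F|_\ell$. By
Lemma~\ref{lem:comp} we may apply Lemma~\ref{lem:levi} and write
$\la=\pm\RMG(\mu)$. Lemma~\ref{lem:unip}(iii) for $\la_s$ gives
$\la(1)_\ell=|\bG^F|_\ell/|\bS^F|_\ell$. Hence
$$\mu(1)_\ell=|\bM^F|_\ell/|\bS^F|_\ell=|[\bM,\bM]^F|_\ell.$$
So $\mu$ is of quasi-central defect, and is the only $\ell'$-character in its
block. By Lemma~\ref{lem:levi} the same is true of $\la$.
\end{proof}

\section{Lusztig induction and $\ell$-blocks}   \label{sec:main}

Let $(\bL,\la)$ be an $e$-Jordan-cuspidal pair, where $\la\in\cE(\bL^F,s)$ is an
$\ell'$-character in the block $c$. Call the pair \emph{pure} if all
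constituents of $\RLG(\la)$ lie in one block. By Corollary~\ref{cor:weak}(a)
that block is $c^\bG$. For any constituent $\chi$ we have $c.\sRLG(\chi)\ne0$,
and $\chi$ lies in $c^\bG$ as soon as $d^1(c.\sRLG(\chi))\ne0$, by
Corollary~\ref{cor:weak}(b). In particular the pair is pure if
\begin{equation}   \label{eq:inj}
 \text{$d^1$ is injective on the span of the $\ell'$-characters in $c$.}
\end{equation}

\subsection{Groups with connected centre}

\begin{prop}   \label{prop:pure}
 If $\bG$ is a Levi subgroup of $\tbH$, then $(\bL,\la)$ is pure.
\end{prop}

\begin{proof}
We may assume $\bL\ne\bG$. Put $\bC=C_{\bG^*}(s)$. Then $\bC_\bL=\bC\cap\bL^*$
is an $e$-split Levi subgroup of $\bC$.

Suppose first that $\bC$ is a Levi subgroup, dual to $\bG_1$, and let
$\bM\le\bG_1\cap\bL$ be dual to $\bC_\bL$. Then $\la=\pm R_\bM^\bL(\hat s\mu)$
with $\mu$ unipotent, and $\mu$ satisfies (U) because $\la$ does. So $(\bM,\mu)$
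is a unipotent $e$-cuspidal pair of $\bG_1$. By (I), for any constituent $\chi$
of $R_\bM^{\bG_1}(\mu)$ the non-zero block components of
$\sR_\bM^{\bG_1}(\chi)$ do not vanish at~$1$. Hence $(\bM,\mu)$ is pure in
$\bG_1$. By Lemma~\ref{lem:levi},
$\RLG(\la)=\pm R_{\bG_1}^\bG(\hat s\,R_\bM^{\bG_1}(\mu))$ lies in one block.

Otherwise Lemma~\ref{lem:cent} applies. If all components of $\bC_\bL$ have
type~$A$, then all characters in $\cE(\bL^F,s)$ are uniform, so \eqref{eq:inj}
holds by \eqref{eq:torus}. This covers case~(1). In case~(2), $\bC_\bL$
satisfies $(*)$, and \eqref{eq:inj} holds by (III) and
Proposition~\ref{prop:alone}.

In case~(3) we have $e\le2$ and $\bC=\bC_1\bC_2$, with $\bC_1$ exceptional and
$\bC_2$ of type $A_1$ or $A_2$. Write $\bC_\bL=\bL_1\bL_2$ with $\bL_i\le\bC_i$.
If $\bL_2=\bC_2$, then $\bC_2^F$ has an $e$-cuspidal unipotent character. So it
has type $A_2(q)$ with $e=2$, or $\tw2A_2(q)$ with $e=1$. As $s$ generates the
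centres of both $\bC_1$ and $\bC_2$, the group $\bC_1^F$ has type $E_6(q)$ or
$\tw2E_6(q)$ respectively. A proper $e$-split Levi subgroup of $\bC_1$ with an
$e$-cuspidal unipotent character is then a torus or of type $A_5$
\cite[Table~1]{BMM}. So $\bC_\bL$ has type $A$, a case already settled.

So let $\bL_2\le\bK_2$, with $\bK_2$ a maximal proper $e$-split Levi subgroup of
$\bC_2$. Put $\bK^*=C_{\bG^*}(Z_e(\bK_2))$. As $Z_e(\bC_\bL)=Z_e(\bL^*)$, we have
$\bL\le\bK<\bG$. By Lemma~\ref{lem:cent} applied to $\bK$, the group
$\bM^*=C_{\bK^*}(s)=\bC_1\bK_2$ is a Levi subgroup. By the first part of the
proof, every constituent $\kappa$ of $R_\bL^\bK(\la)$ lies in $c^\bK$. It remains
to show that $\psi=R_\bK^\bG(\kappa)$ lies in $c^\bG$. Write
$\kappa=\pm R_\bM^\bK(\hat s\mu)$ with $\mu$ unipotent, so that
$\psi=\pm\RMG(\hat s\mu)$.

Let $\kappa_s=\kappa_1\otimes\kappa_2$. Then
$R_{\bK_2}^{\bC_2}(\kappa_2)=\pm\alpha\pm\alpha'$ for two distinct unipotent
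characters $\alpha,\alpha'$. Under Jordan decomposition $\psi$ has the same
uniform projection as $\pm\kappa_1\otimes(\pm\alpha\pm\alpha')$. All unipotent
characters of $\bC_2^F$ are uniform. So this projection is non-zero, and is not
that of an irreducible character or its negative. By
Corollary~\ref{cor:weak}(a), $c^\bG.\psi$ therefore has norm at least~$2$.

On the other hand, by the Mackey formula $\langle\psi,\psi\rangle$ is the sum of
the terms
$$\big\langle\sR_{\bM\cap\tw w\bM}^\bM(\hat s\mu),\
  \sR_{\bM\cap\tw w\bM}^{\tw w\bM}(\tw w(\hat s\mu))\big\rangle$$
over the $F$-stable double cosets $W_\bM wW_\bM$ in the Weyl group. Unless $w$
fixes $s$, the two functions lie in different Lusztig series. This leaves the
$F$-stable double cosets in $W_{\bK_2}\backslash W_{\bC_2}/W_{\bK_2}$, of which
there are two. For these, $\bM\cap\tw w\bM$ is $\bM$ or arises from $\bM$ by
replacing a component $A_1$ by a torus, so both functions are irreducible up to
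sign. Hence $\langle\psi,\psi\rangle\le2$, and $\psi=c^\bG.\psi$.
\end{proof}

\subsection{The parametrisation}

\begin{proof}[Proof of Theorem~A]
(a) We must show that $(\bL,\la)$ is pure, and may assume $\bL\ne\bG$. Suppose
first that $\ell$ is good for $\bL$. Then \eqref{eq:inj} holds by the following
argument (cf.~\cite[Thm.~1.7]{CE99}). Let $f$ be an $\ell'$-function on $\bL^F$
with $d^1f=0$, and $x\in\bL^F$ an $\ell$-element. Then $\bM=\bL_x$ is a Levi
subgroup \cite[Prop.~13.16]{CE04} with $x$ in its centre. By \eqref{eq:dx},
$$d^xf=d^x\,\sR_\bM^\bL(f)=d^1\,\sR_\bM^\bL(f)=0.$$
Hence $f=0$.

Now let $\ell$ be bad for $\bL$. The group $Z(\bL)/\Zc(\bL)$ is a quotient both
of $Z(\bH)$ and of $Z([\bL,\bL])$. The first of these is an $\ell$-group unless
$(\bH,\ell)$ is $(E_6,2)$ or $(E_7,3)$. In those cases $[\bL,\bL]$ has type $D_4$
or $D_5$, respectively $E_6$, and the second is an $\ell$-group. So
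$C_{\bL^*}(s)$ is connected, and $\la$ extends to an $e$-Jordan-cuspidal
$\ell'$-character $\tilde\la$ of $\tbL^F$. Now $\RLG(\la)$ is the restriction of
$R_\tbL^\tbG(\tilde\la)$. By Proposition~\ref{prop:pure} its constituents lie in
one $\tbG^F$-orbit of blocks, and this orbit contains $c^\bG$. But $c$ is
$\tbL^F$-stable, so $c^\bG$ is stable under $\tbL^F\bG^F=\tbG^F$. This
proves~(a), with $\Xi(\bL,\la)=c^\bG$.

(b), (c) A block $b$ has a minimal pair $(\bL,c)$. By
Proposition~\ref{prop:exist}, $c$ contains an $e$-Jordan quasi-central cuspidal
character $\la$. Then $\Xi(\bL,\la)=b$.

(d) Let $(\bL,\la)$ and $(\bL',\la')$ in $\cC_0$ have the same image $b$. By
Proposition~\ref{prop:alone}, $\la$ and $\la'$ are the only $\ell'$-characters
in their blocks $c$ and $c'$. By Lemma~\ref{lem:cusp}, $(\bL,c)$ and $(\bL',c')$
are minimal pairs of $b$. They are conjugate by Theorem~B, and hence so are
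$(\bL,\la)$ and $(\bL',\la')$.

(e) Here $\bG$ satisfies $(*)$, and so do all the groups $C_{\bL^*}^\circ(s)$.
Thus $\cC=\cC_0$ by (III), and the claim follows from~(d).
\end{proof}

\end{document}
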